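# Benchmarking Quantum Hamiltonian Simulations at Exponentially Small Fidelity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirror circuits remove classical simulation from benchmarks of Hamiltonian simulation, but two obstacles to scaling remain. At a fixed error rate, their success probability $S$ is exponentially small in the number of qubits, so counting successes takes about $1/S$ shots. They are also blind to Trotter error. We remove both obstacles for local hardware whose errors are rare within each light cone. First, we estimate $S$ to relative error $\varepsilon$ from $O(\ln(1/S)/\varepsilon^2)$ shots of the unchanged mirror circuit, and we prove that this count is optimal. The same estimator applies to the circuits of mirror circuit fidelity estimation. Second, for lattice Hamiltonians in any dimension and at any fixed time, we estimate the fidelity of a noisy simulation with the *exact* evolution to relative error, using polynomially many single-qubit measurements and polynomial classical time. Both results hold below error thresholds that do not depend on the system size, and both allow coherent and non-unital noise.

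## I. Introduction

Hamiltonian simulation is a leading application of quantum computers, and its accuracy is a natural measure of their progress. A useful benchmark has to remain affordable as devices grow.

Chatterjee et al. [1] proposed three benchmarking methods for Trotterized evolution. Method 1 compares the device with the noiseless circuit. Method 2 compares it with the exact evolution, and so includes Trotter error. Method 3 runs a mirror circuit [2] and records how often the input returns. The first two need exponential classical resources. The third needs none, but its signal vanishes. With a readout error of $p$ per qubit, an $n$-qubit mirror circuit succeeds with probability at most $(1-p)^n$.

The best general tools share these limits. Mirror circuit fidelity estimation (MCFE) has a sample bound that grows as the inverse square of the mirror signal [3]. Its recent application to Hamiltonian simulation includes Trotter error by multiplying by a classically computed algorithmic fidelity [4]. Subcircuit volumetric benchmarking reaches smaller fidelities by an extrapolation that is conjectural for general noise [5]. Benchmarks based on stabilizer scars require special Hamiltonians [6]. For one-dimensional systems, global purities and fidelities have been assembled from subsystem data under factorization conditions [7, 8], and subsystem Loschmidt echoes have been measured [9].

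We prove three results.

1. The Method 3 signal $S$ can be estimated to relative error $\varepsilon$ from $O(\ln(1/S)/\varepsilon^2)$ shots, on any bounded-degree architecture (Theorem 1). This is linear in $n$, and holds even when no shot succeeds.
2. The state and process fidelities behind Methods 1 and 2 can be estimated to relative error in polynomial time, in any dimension and at any fixed evolution time (Theorem 2).
3. The count in Theorem 1 is optimal. Without either of its hypotheses, exponentially many shots can be necessary (Theorem 3).

Our main tool is the cluster expansion. The closest use of it is by Mann and Waite [10], who approximate the probability that no bad event occurs when local probabilities are available exactly; see also Ref. [11]. Supplying their algorithm with measured frequencies would give a polynomial shot count. The new part of Theorem 1 is the optimal linear count. Wild and Alhambra [12] approximate Loschmidt echoes classically for times below a fixed constant. Theorem 2 treats weakly perturbed echoes at every fixed time, with unknown noise.

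These guarantees require weak, local noise, and our thresholds are conservative. For Methods 1 and 2 we estimate quantum fidelities, which bound the classical fidelities of Ref. [1] from below. We report no experiments or simulations.

Section II gives background. Section III presents the estimators and their guarantees, and Section IV applies them to the HamLib models. Section V proves the lower bounds. Sections VI and VII give open problems and conclusions, and the appendices prove Theorems 1 and 2.

## II. Background

### A. Fidelity Benchmarks

Let $|\psi\rangle$ be a product input, such as the Néel state. Let $U=e^{-iHt}$, let $C$ be a Trotter circuit for $U$, and let $\rho$ be the output of the device. The three methods correspond to

$$F_1=\langle\psi|C^\dagger\rho\, C|\psi\rangle,\qquad F_2=\langle\psi|U^\dagger\rho\, U|\psi\rangle,\qquad F_3=S,$$

where $S$ is the probability that the mirror circuit returns its target string.

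The quantity $S$ is exactly the Hellinger fidelity of Method 3, before rescaling. Measurement cannot decrease fidelity, so $F_1$ and $F_2$ are lower bounds on the Hellinger fidelities of Methods 1 and 2.

An estimate $\hat F$ has *accuracy* $\varepsilon\in(0,1]$ if $|\ln\hat F-\ln F|\le\varepsilon$.

### B. Hamiltonian Simulation with Local Errors

A *lattice Hamiltonian* $H=\sum_jh_j$ acts on a $d$-dimensional box or torus with boundedly many qubits per site. Each $h_j$ has norm at most 1 and bounded diameter, and each site meets boundedly many terms.

A *$\nu$-simulation of $(H,t)$* is a channel obtained by evolving for time $t$ under $-i[H,\cdot]$ together with local error terms of bounded diameter. An error term is one of the following:

- a time-dependent Lindbladian $\mathcal L(s)$, possibly a pure commutator, with strength $\int\|\mathcal L(s)\|_\diamond\,ds$;
- an instantaneous channel $\mathcal N$, with strength $\|\mathcal N-\mathrm{id}\|_\diamond$.

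The strengths of the terms that touch any one site must sum to at most $\nu$.

This model covers analog devices, continuous crosstalk and preparation errors. It also covers digital devices. Take an order-$q$ product formula with $K$ steps, each compiled into a local circuit of constant depth, with diamond-norm error $\varepsilon_g$ per operation. Lemma 4 shows that it is a $\nu$-simulation with

$$\nu=O\!\left(t^{q+1}/K^q+K\varepsilon_g\right).\tag{1}$$

### C. Polymer Models

Let $\Gamma$ be a graph on a set $B$ of $m$ vertices, with maximum degree at most $\kappa-1$. Write $N[A]$ for a set $A$ together with its neighbors. A *polymer* is a nonempty connected subset of $B$. Given weights $w(\gamma)$ on the polymers, define

$$Z_T(w)=\sum_{A\subseteq T}\ \prod_{\gamma\text{ a component of }A}w(\gamma),\qquad Z=Z_B .$$

At most $(e\kappa)^{k-1}$ polymers of size $k$ contain a given vertex [13]. Hence

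$$\sum_{\gamma\ni v}x^{|\gamma|}\le\frac{x}{1-e\kappa x}\qquad\text{for }0\le x<\frac1{e\kappa}.\tag{2}$$

## III. Benchmarking Hamiltonian Simulations

Table I summarizes the costs below threshold.

| Method | Error represented | Cost in Refs. [1, 3] | Cost here |
|---|---|---|---|
| 1 | Hardware | Exponential | Polynomial, for $F_1$ |
| 2 | Hardware + Trotter | Exponential | Polynomial, for $F_2$ |
| 2 (noiseless) | Trotter | Exponential | Polynomial, no shots |
| 3 | Hardware | $\Theta(1/(S\varepsilon^2))$ shots | $\Theta(\ln(1/S)/\varepsilon^2)$ shots |
| MCFE signals | Hardware | $O(1/(S\varepsilon)^2)$ shots | $O(n/\varepsilon^2)$ shots |

*Table I. Cost of accuracy $\varepsilon$ at constant confidence.*

### A. Method 3: An Optimal Number of Shots

Partition the qubits into a set $B$ of $m$ blocks. A block *fails* in a shot if any of its bits differs from the target. Let $p_b$ be the failure probability of block $b$, and put

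$$p=\max_bp_b,\qquad\Lambda=\sum_bp_b .$$

We assume that shots are independent and identically distributed, and that a *dependency graph* $G$ on $B$ is known. This means that the error patterns on two disjoint sets of blocks are independent whenever no edge of $G$ joins the sets.

Such a graph exists if each operation, together with its noise, is a channel on a few qubits. One joins two blocks when their backward light cones overlap. Random single-qubit layers and randomized compiling are allowed if they are redrawn for each shot. For a nearest-neighbor circuit of depth $L$, cubes of side $2L$ give a graph in which only touching cubes are adjacent. Then $p_b$ is at most $\varepsilon_g$ times the number of operations in the light cone of $b$.

Let $f_b=0$ if block $b$ fails and $f_b=1$ otherwise, so that $S=\mathbb E\prod_bf_b$. Order the blocks. Let $D(v)$ consist of $v$ and its later neighbors in $G$, and put $D(\gamma)=\bigcup_{v\in\gamma}D(v)$. Let $\Gamma$ join $u\ne v$ when $D(u)$ and $D(v)$ overlap or are joined by an edge of $G$. We may take $\kappa$ to be the largest size of a ball of radius 3 in $G$. For an open chain, $\kappa=5$ suffices.

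For each polymer $\gamma$ of $\Gamma$, a shot gives the number

$$Y_\gamma=\prod_{v\in\gamma}(f_v-1)\prod_{u\in D(\gamma)\setminus\gamma}f_u\tag{3}$$

if $\gamma$ contains no edge of $G$. Otherwise $Y_\gamma=0$. Up to a sign, $Y_\gamma$ records one local pattern of failures. Let $\hat w(\gamma)$ be its average over $M$ shots. The estimator is

$$\hat S=Z(\hat w).$$

**Theorem 1.** *Let $p\le1/(20\kappa)$ and*

$$M\ \ge\ \frac{\Lambda}{\delta}\left(\frac{210\,\kappa}{\varepsilon^2}+1600\,\kappa^2\right).$$

*Then $\hat S$ has accuracy $\varepsilon$ with probability at least $1-\delta$. Moreover $\Lambda\le\kappa\ln(1/S)$. For fixed $\kappa$, with the same probability, $\hat S$ can be evaluated to accuracy $\varepsilon$ in time $\mathrm{poly}(n,M,1/\varepsilon)$.*

*More generally, let $f_b\in[-1,1]$ be any function of the error pattern on $b$ that equals 1 when $b$ does not fail. If $p\le1/(200\kappa^2)$, then $Z(\hat w)$ estimates $\mathbb E\prod_bf_b$ with the same accuracy, confidence and running time, using six times as many shots.*

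Taking a median of repetitions replaces $1/\delta$ by $O(\ln(1/\delta))$. The shot bound has no further dependence on the depth or the block size, so it also applies when the light cones are too large to simulate.

The second part covers MCFE. That protocol combines three adjusted success probabilities as $S_1/\sqrt{S_2S_3}$, up to $O(4^{-n})$ corrections [3]. Each $S_i$ has the form $\mathbb E\prod_b(-1/2)^{h_b}$, where $h_b$ counts the wrong bits in block $b$. Theorem 1 recovers all three from $O(n/\varepsilon^2)$ shots. It does not change the systematic error of MCFE.

On an open chain the estimator is a short recurrence. Let $a_{j,k}$ be the fraction of shots in which blocks $j,\dots,j+2k-1$ read "fail, pass" $k$ times in a row. A fictitious block $m+1$ always passes. Then

$$z_j=z_{j+1}+\sum_{k\ge1,\ j+2k-2\le m}(-1)^ka_{j,k}\,z_{j+2k+1},$$

with $z_j=1$ for $j>m$, and $\hat S=z_1$.

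### B. Methods 1 and 2: Hardware and Algorithmic Performance

The exact evolution has no strict light cone, and we do not assume that the device can undo it. We instead work in the frame of a high-order product formula, which is used only in the analysis and the post-processing. In that frame, both hardware noise and Trotter error are weak and strictly local.

**Theorem 2.** *Fix $d$, the locality bounds, and $\alpha>0$. There is $c>0$ such that the following holds for every lattice Hamiltonian, every product input and every $t\ge1$. Let the device perform an unknown $\nu$-simulation of $(H,t)$ with*

$$\nu\le c\,t^{-d-\alpha}.$$

*(a) For fixed $t$, $F_2$ can be estimated to accuracy $\varepsilon$, with probability at least $2/3$, using $\mathrm{poly}(n/\varepsilon)$ shots and classical time. Each shot measures every qubit of $\rho$ in a random Pauli basis, and these measurements are trusted. The same holds for $F_1$ if the noiseless circuit $C$ also meets the bound on $\nu$.*

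*(b) For such a circuit $C$ and fixed $t$, the noiseless fidelity $|\langle\psi|U^\dagger C|\psi\rangle|^2$ can be computed to accuracy $\varepsilon$ in deterministic polynomial time.*

*(c) If the second half of the mirror circuit is a $\nu$-simulation of $(-H,t)$, then $F_3$ can be estimated as in (a) from the mirror circuit's own shots. The degree of the polynomial depends only on $d$.*

By Eq. (1), the hypothesis holds once $K$ exceeds a constant and $\varepsilon_g$ is below a constant. Neither constant depends on $n$. Up to the factor $t^{-\alpha}$, the threshold allows a small constant amount of error in each region of volume $t^d$.

Parts (a) and (b) include process fidelities. Attach an idle reference qubit to each qubit, and let $\psi$ be a product of Bell pairs. Measuring a reference qubit in a random Pauli basis is equivalent to preparing its partner in a random Pauli eigenstate, so no ancillas are needed.

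### C. Comparing the Methods

Theorem 1 needs no noise model beyond the dependency graph, and its threshold can be checked from the data. Its light cone is that of the circuit, which grows with $K$.

Theorem 2 uses the light cone of the physical time $t$, and it allows continuous crosstalk. Its cost is a larger polynomial, whose degree in parts (a) and (b) grows with $t$.

## IV. Incorporating HamLib for Benchmarking

Reference [1] uses five model families from HamLib [14]. We assume that their terms are applied in parallel layers.

**Heisenberg and transverse-field Ising models.** These are lattice Hamiltonians with either boundary condition. Both theorems apply in any dimension.

**Fermi- and Bose-Hubbard models.** Both theorems apply to the Bose-Hubbard model with a fixed occupation cutoff, in the binary or Gray encoding. They also apply to the open Fermi-Hubbard chain in the Jordan-Wigner encoding, ordered site by site. Encodings with long Pauli strings fall outside Theorem 2.

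**Max3SAT.** The Hamiltonian is diagonal, so a basis input has a deterministic ideal output. The Hellinger fidelities of Methods 1 and 2 are then success probabilities. Theorem 1 estimates them directly whenever the compiled circuit has a bounded-degree dependency graph and meets the threshold.

## V. Results and Analysis

### A. Observations on the Number of Shots

Consider an open chain of $10^4$ blocks, each failing with probability $1/100$. Alternate blocks are independent, so $S\le e^{-50}$. One expects to wait more than $5\times10^{21}$ shots for a single success. Theorem 1 gives accuracy $0.1$, with probability $2/3$, from $4.4\times10^7$ shots.

### B. Optimality and the Role of the Assumptions

**Theorem 3.** *Consider estimators of $S$ with accuracy $\varepsilon$ and success probability $2/3$.*

*(i) Suppose blocks fail independently, with a common unknown probability at most $p\le1/20$. Put $\Lambda=mp$. For $\varepsilon\le\Lambda/3$, at least $\Lambda/(50\varepsilon^2)$ shots are needed.*

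*(ii) Without a dependency graph, at least $1/(3S)$ shots are needed for $\varepsilon\le1/5$ and $S\le1/2$, even if $p$ is small.*

*(iii) Without a bound on $p$, at least $2^m/3$ shots are needed, even if $G$ is a ring.*

*Proof.* In each case we give two distributions that the estimator must distinguish. Their $M$-fold products must then be at total variation distance at least $1/3$.

(i) Take failure probabilities $p$ and $p'=p(1-3\varepsilon/\Lambda)$. The two values of $\ln S$ differ by at least $m(p-p')=3\varepsilon$. The relative entropy per shot is at most

$$\frac{m(p-p')^2}{p(1-p)}=\frac{9\varepsilon^2}{\Lambda(1-p)} .$$

Pinsker's inequality requires a total of at least $2/9$. Hence $M\ge2\Lambda(1-p)/(81\varepsilon^2)\ge\Lambda/(50\varepsilon^2)$.

(ii) Let $P$ have independent failures. Let $P'$ output the target string with probability $S$, and otherwise sample from $P$. The distance between them is at most $S$, and no $p_b$ increases. The success probability becomes $S(2-S)\ge3S/2$, and $\ln(3/2)>2\varepsilon$.

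(iii) Let $u_1,\dots,u_m$ be independent, equal to $0$, $1$ or $*$ with probabilities $1/4$, $1/4$ and $1/2$. Block $i$ passes if $u_i=u_{i+1}\ne*$, with cyclic indices. In a twisted version, block $m$ instead passes if $\{u_m,u_1\}=\{0,1\}$. The two success probabilities are $2\cdot4^{-m}$ and $0$.

If some $u_j=*$, take the last such $j$ and flip $u_{j+1},\dots,u_m$. This map preserves probability and carries one failure pattern to the other. The distance per shot is therefore at most $2^{-m}$. ∎

In (i), $\Lambda=\Theta(\ln(1/S))$, so Theorem 1 is optimal up to a factor that depends only on $\kappa$. The bound also holds for $F_1$ and $F_2$, even with joint measurements on all copies. To see this, place independent bit flips in the state preparation, so that the two candidate outputs commute.

## VI. Future Direction

The largest practical gap is the threshold. Theorem 3(iii) shows that one is needed, but our constants are not sharp. The constant $c$ in Theorem 2 is especially small, and we do not claim that present devices meet it.

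It is open whether $F_2$ can be estimated with a linear number of shots, and whether the Hellinger fidelities of Methods 1 and 2 admit similar estimators. Device-wide fluctuations between shots violate our locality assumptions and would need separate treatment.

## VII. Summary and Conclusions

For weak local noise, an exponentially small fidelity is determined by error patterns that are common enough to measure. This reduces the cost of the mirror benchmark from order $1/S$ shots to the optimal order $\ln(1/S)$. It also gives a polynomial-cost benchmark against the exact evolution, which includes Trotter error and hardware noise together.

## Appendix A: Polymer Estimates

Lemmas 1 and 2 are standard [15, 16]. We include proofs to fix the constants.

**Lemma 1.** *Let $0<a\le1$, and let complex weights satisfy $\sum_{\gamma\ni v}|w(\gamma)|e^{a|\gamma|}\le a/\kappa$ for all $v$. Then every $Z_T$ is nonzero, and*

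$$|\ln Z_T-\ln Z_{T\setminus v}|\le\frac a\kappa,\qquad\left|\frac{\partial\ln Z}{\partial w(\gamma)}\right|\le e^{a|\gamma|}.$$

*The logarithms are analytic in $w$, and real for real $w$.*

*Proof.* For $v\in T$,

$$Z_T=Z_{T\setminus v}+\sum_{v\in\gamma\subseteq T}w(\gamma)\,Z_{T\setminus N[\gamma]}.$$

We show by induction on $|T|$ that $|Z_T/Z_{T\setminus v}-1|\le1-e^{-a/\kappa}$. This inequality implies $|Z_{T\setminus v}/Z_T|\le e^{a/\kappa}$.

Since $|N[\gamma]|\le\kappa|\gamma|$, the induction hypothesis gives $|Z_{T\setminus N[\gamma]}/Z_{T\setminus v}|\le e^{a|\gamma|-a/\kappa}$. Thus

$$|Z_T/Z_{T\setminus v}-1|\le(a/\kappa)e^{-a/\kappa}\le1-e^{-a/\kappa}.$$

Define $\ln Z_T$ by summing the principal logarithms of these ratios. Finally, $\partial\ln Z/\partial w(\gamma)=Z_{B\setminus N[\gamma]}/Z_B$, which is a product of at most $\kappa|\gamma|$ inverse ratios. ∎

**Lemma 2.** *Put $w_z(\gamma)=z^{|\gamma|}w(\gamma)$, and suppose that $w_z$ satisfies Lemma 1 for $|z|\le\zeta$, where $\zeta>1$. Let $g$ be the sum of the Taylor coefficients of $\ln Z(w_z)$ up to order $k$. Then*

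$$|\ln Z(w)-g|\le\frac{m\zeta^{-k}}{\zeta-1},\qquad g=\sum_{A\text{ polymer},\ |A|\le k}\varphi_A .$$

*Each $\varphi_A$ depends only on the weights of polymers inside $A$, and is computable from them in time $e^{O(k)}$.*

*Proof.* Lemma 1 gives $|\ln Z(w_z)|\le m$, and Cauchy's estimate gives the error bound. Put

$$L_A(z)=\sum_{T\subseteq A}(-1)^{|A\setminus T|}\ln Z_T(w_z),$$

so that $\ln Z(w_z)=\sum_AL_A(z)$. If $A$ is disconnected, then $\ln Z_T$ is additive over its components, and $L_A=0$.

Now replace $z^{|\gamma|}$ by $\prod_{v\in\gamma}z_v$. Then $L_A$ vanishes whenever $z_v=0$ for some $v\in A$. Hence $L_A(z)=O(z^{|A|})$. Take $\varphi_A$ to be the sum of its Taylor coefficients up to order $k$. ∎

From now on let $\lambda=5/4$, and define

$$\sigma_v(w)=\sum_{\gamma\ni v}\lambda^{|\gamma|}|w(\gamma)|,\qquad\|w\|=\max_v\sigma_v(w).$$

Lemma 1 applies with $e^a=\lambda$ whenever $\|w\|\le0.223/\kappa$.

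The next lemma is the source of the optimal shot count.

**Lemma 3.** *Let $Y$ be real random weights with mean $w$. Assume:*

*(a) $Y_\gamma$ and $Y_{\gamma'}$ are uncorrelated if $\gamma'\cap N[\gamma]=\emptyset$;*

*(b) $\mathbb E\,\sigma_v(Y)\le0.08/\kappa$ for every $v$;*

*(c) $\sum_v\mathbb E\,\sigma_v(Y)^2\le Q$.*

*Let $\hat w$ be the mean of $M$ independent copies. Then $\|\hat w\|\le0.13/\kappa$ and $|\ln Z(\hat w)-\ln Z(w)|\le\varepsilon$, except with probability at most*

$$\frac QM\left(400\kappa^2+\frac{8\kappa}{\varepsilon^2}+\frac{44\kappa}\varepsilon\right).$$

*Proof.* Let $\mathcal R$ be the convex set of real weights with $\|y\|\le0.13/\kappa$. We add the shots one at a time. Put

$$h_j=Y^{(j)}-w,\qquad y_j=w+\frac1M\sum_{i\le j}h_i,$$

so that $y_0=w$ and $y_M=\hat w$.

*Step 1: the path stays in $\mathcal R$.* Since $\sigma_v(w)\le\mathbb E\sigma_v(Y)$,

$$\sigma_v(y_j)\le\mathbb E\sigma_v(Y)+\frac1M\sum_{i\le j}\left(\sigma_v(Y^{(i)})-\mathbb E\sigma_v(Y)\right).$$

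By Kolmogorov's maximal inequality, the last term exceeds $0.05/\kappa$ for some $j$ with probability at most $400\kappa^2\,\mathbb E\sigma_v(Y)^2/M$. Summing over $v$, all the $y_j$ lie in $\mathcal R$ except with probability $400\kappa^2Q/M$.

*Step 2: a Hessian bound.* Let $J_{\gamma\gamma'}$ be the Hessian of $\ln Z$ at a point $y\in\mathcal R$. We claim that, for every real $h$,

$$\sum_{\gamma,\gamma'}|J_{\gamma\gamma'}h(\gamma)h(\gamma')|\le11\kappa\sum_v\sigma_v(h)^2.\tag{4}$$

Put $s(\gamma)=\max_{v\in\gamma}\sigma_v(h)$ and $u(\gamma)=|h(\gamma)|/s(\gamma)$, with $0/0=0$. Then $\|u\|\le1$.

Let $u'$ be $u$ with any choice of signs. For complex $|z|\le1/(11\kappa)$ we have $\|y+zu'\|<0.223/\kappa$. So $\partial\ln Z/\partial w(\gamma)$ is bounded by $\lambda^{|\gamma|}$ at these points. Cauchy's estimate in $z$, with the signs chosen to match row $\gamma$ of $J$, gives

$$\sum_{\gamma'}|J_{\gamma\gamma'}|\,u(\gamma')\le11\kappa\lambda^{|\gamma|}.$$

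Now use $|h(\gamma)h(\gamma')|\le\frac12\left(s(\gamma)^2+s(\gamma')^2\right)u(\gamma)u(\gamma')$ and the symmetry of $J$. The left side of Eq. (4) is at most

$$11\kappa\sum_\gamma\lambda^{|\gamma|}|h(\gamma)|\,s(\gamma).$$

Bounding $s(\gamma)$ by $\sum_{v\in\gamma}\sigma_v(h)$ proves the claim.

*Step 3: the expansion.* On the event of Step 1, Taylor's theorem on each segment $[y_{j-1},y_j]$ gives $|\ln Z(\hat w)-\ln Z(w)|\le|X|+R$, where

$$X=\frac1M\sum_j\mathbf 1[y_{j-1}\in\mathcal R]\ \nabla\ln Z(y_{j-1})\cdot h_j,\qquad R=\frac{11\kappa}{2M^2}\sum_{j,v}\sigma_v(h_j)^2 .$$

Since $\mathbb E\sigma_v(h_j)^2\le4\,\mathbb E\sigma_v(Y)^2$, we have $\mathbb ER\le22\kappa Q/M$. By Markov's inequality, $R>\varepsilon/2$ with probability at most $44\kappa Q/(M\varepsilon)$.

The summands of $X$ are martingale differences. By (a) and Lemma 1, each has conditional variance at most

$$\sum_v\sum_{v'\in N[v]}\left(\mathbb E\,\sigma_v(Y)\sigma_{v'}(Y)+\sigma_v(w)\sigma_{v'}(w)\right)\le2\kappa Q .$$

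Thus $\mathbb EX^2\le2\kappa Q/M$. By Chebyshev's inequality, $|X|>\varepsilon/2$ with probability at most $8\kappa Q/(M\varepsilon^2)$. ∎

## Appendix B: Proof of Theorem 1

### 1. An Exact Polymer Representation

We group the inclusion–exclusion formula by independent sets, a device familiar from the algorithmic local lemma [17]. Start from

$$\prod_bf_b=\sum_{A\subseteq B}\prod_{v\in A}(f_v-1).$$

Scan $A$ in order, and keep each block that has no previously kept neighbor in $G$. The kept set equals a given independent set $I$ exactly when $I\subseteq A\subseteq D(I)$. Summing over these $A$ gives

$$\prod_bf_b=\sum_{I\text{ independent in }G}\ \prod_{v\in I}(f_v-1)\prod_{u\in D(I)\setminus I}f_u .$$

For distinct $\Gamma$-components $\gamma$ of $I$, the sets $D(\gamma)$ are disjoint and have no $G$-edge between them. The summand is therefore $\prod_\gamma Y_\gamma$, and its factors are independent.

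Every edge of $G$ is an edge of $\Gamma$, so sets that are not independent have a component with $Y_\gamma=0$. Hence

$$\mathbb E\prod_bf_b=Z(w),\qquad w=\mathbb EY .$$

The same independence gives condition (a) of Lemma 3.

### 2. Moment Bounds

Suppose first that $f_b\in\{0,1\}$. Let $\xi_v$ indicate that $v$ fails and none of its later neighbors does. Then $|Y_\gamma|=\prod_{v\in\gamma}\xi_v$. Neighbors in $G$ cannot both have $\xi=1$, so for every set $A$,

$$\mathbb E\prod_{v\in A}\xi_v\le\prod_{v\in A}p_v .$$

With $p\le1/(20\kappa)$, Eq. (2) gives $\mathbb E\sigma_v(Y)\le\lambda p/(1-e\kappa\lambda p)<0.08/\kappa$.

For the second moment, group the pairs $\gamma,\gamma'\ni v$ by their union $A$, which is a polymer. Each element of $A\setminus v$ lies in $\gamma$, in $\gamma'$, or in both. Therefore

$$\mathbb E\sigma_v(Y)^2\le\lambda^2p_v\sum_{k\ge1}\left[e\kappa(2\lambda+\lambda^2)p\right]^{k-1}\le\frac{1.5625\,p_v}{1-0.553}<4p_v .$$

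Lemma 3 with $Q=4\Lambda$ gives the stated shot count.

For general $f_b\in[-1,1]$, we have $|Y_\gamma|\le2^{|\gamma|}$. Also, $Y_\gamma=0$ unless $\gamma$ is independent and all its blocks fail. With $p\le1/(200\kappa^2)$, Eq. (2) gives $\mathbb E\sigma_v(Y)<0.013/\kappa$. Minkowski's inequality gives

$$\left(\mathbb E\sigma_v(Y)^2\right)^{1/2}\le\frac{2.5\sqrt{p_v}}{1-2.5\,e\kappa\sqrt p}<\sqrt{24\,p_v}.$$

So Lemma 3 applies with $Q=24\Lambda$.

### 3. The Remaining Claims

Color $G$ properly with $\kappa$ colors. Some color class has total failure probability at least $\Lambda/\kappa$, and its blocks are independent. Hence $S\le e^{-\Lambda/\kappa}$.

On the good event, $\|\hat w\|\le0.13/\kappa$. Since $1.09\,e^{0.13}<\lambda$, Lemma 2 applies to $\hat w$ with $a=0.13$ and $\zeta=1.09$. Taking $k=O(\ln(m/\varepsilon))$ involves only $m\,e^{O(k)}$ polymers, which gives polynomial time. ∎

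## Appendix C: Proof of Theorem 2

### 1. Trotter Error as a Local Perturbation

The following representation is known [18, 19]. Divide the terms of $H$ into a bounded number of groups $H_c$, each made of terms with disjoint supports. Let $O(s)$ be a product of $\mu$ layers $e^{-ia_isH_{c_i}}$ that agrees with $e^{-iHs}$ through order $s^q$. Such formulas exist for every $q$ [20].

**Lemma 4.** *The circuit $O(t/K)^K$ is generated over $[0,t]$ by $H-\sum_jE_j(s)$. Each $E_j$ is Hermitian, is supported within a bounded distance of $h_j$, and has norm at most a constant times $(t/K)^q$.*

*Proof.* Within one step the generator is

$$iO'(s)O(s)^\dagger=\sum_ia_i\,O_{>i}(s)H_{c_i}O_{>i}(s)^\dagger,$$

where $O_{>i}$ is the product of the later layers. Subtracting this from $H$ gives $\sum_je_j(s)$, where $e_j$ collects the terms that come from $h_j$.

Only boundedly many gates act in each $e_j$. So $e_j$ has bounded support and a bounded $q$th derivative. By the order condition, $\sum_je_j(s)$ vanishes to order $s^q$.

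The Taylor polynomials of degree $q-1$ of the $e_j$ therefore sum to zero. Subtract each from its $e_j$ to obtain $E_j$, and apply Taylor's theorem. ∎

Gate noise can be moved to the end of its step by conjugating it with the remaining ideal gates. This keeps it local and preserves its strength, which proves Eq. (1).

### 2. Changing the Frame

Cut the lattice into boxes with sides between $\ell$ and $2\ell$, leaving any shorter direction uncut. These are the blocks. Let $b^+$ be block $b$ together with the blocks touching it, and put $A^+=\bigcup_{b\in A}b^+$.

Call a channel *$\tau$-weak* if it is generated by error terms alone, each assigned to a block $b$ and supported on $b^+$, with total strength at most $\tau$ per block.

**Lemma 5.** *Fix $q>d$ and $\tau>0$. There are $\ell=\Theta(t^{(q+1)/(q-d)})$, $\nu_0=\Theta(\ell^{-d})$ and a known circuit $V$, which enlarges supports by at most $\ell/2$, with the following properties. Write $\mathcal V$ for conjugation by $V$.*

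*Every $\nu_0$-simulation of $(H,t)$ equals $\mathcal V\circ\mathcal W$ with $\mathcal W$ $\tau$-weak. Every $\nu_0$-simulation of $(-H,t)$ equals $\mathcal W'\circ\mathcal V^{-1}$ with $\mathcal W'$ $\tau$-weak.*

*Proof.* Let $V(s)$ be the evolution of Lemma 4, at order $q$ and with $K_0=\Theta(\ell)$ steps. Choose the constant in $K_0$ so that supports grow by at most $\ell/2$. Put $V=V(t)$.

In the frame of $V(s)$, the simulation is generated by its own error terms and by the terms $-i[E_j,\cdot]$, all conjugated by $V(s)$. Assign each term to a block that it touched before conjugation. Once $\ell$ exceeds a constant, the conjugated term is supported on $b^+$.

The strength per block is at most

$$(2\ell)^d\nu_0+C'\,t^{q+1}\ell^{\,d-q}$$

for a constant $C'$. The stated choices make each summand at most $\tau/2$.

For $(-H,t)$, use the frame $V(t-s)$, which starts at $V$ and ends at the identity. ∎

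Taking $q$ large gives $\nu_0\ge c\,t^{-d-\alpha}$. The target $U$ or $C$ is itself a $\nu_0$-simulation, so it equals $\mathcal V\circ\mathcal W_{\rm tar}$ for a known unitary channel $\mathcal W_{\rm tar}$. Its inverse $\mathcal W_{\rm tar}^{-1}$ is also $\tau$-weak.

For $T\subseteq B$, let $\Pi_T$ project the blocks in $T$ onto their input states. In all three methods $\mathcal V$ cancels, and the fidelity is $P_B$, where

$$P_T=\mathrm{tr}\left[\Pi_T\,\mathcal M(|\psi\rangle\langle\psi|)\right].$$

Here $\mathcal M=\mathcal W_{\rm tar}^{-1}\circ\mathcal W$ for Methods 1 and 2, and $\mathcal M=\mathcal W'\circ\mathcal W$ for Method 3. In each case $\mathcal M$ is $2\tau$-weak.

### 3. A Polymer Model for Every Subsystem

Let $\Gamma$ join two blocks when their sets $b^+$ intersect, so that we may take $\kappa=5^d$. Let $\mathcal M_A$ keep only the error terms assigned to blocks in $A$, and put

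$$\Delta_A=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\mathcal M_{A'}.$$

Then $\mathcal M=\sum_A\Delta_A$. Also, $\Delta_A$ is the tensor product of the maps $\Delta_\gamma$ over the components $\gamma$ of $A$.

The Dyson series of $\Delta_A$ consists of the terms that use every block of $A$ and no other block. Hence

$$\|\Delta_A\|_\diamond\le\eta^{|A|},\qquad\eta=e^{2\tau}-1 .$$

Since $\psi$ is a product state, $P_T=Z(w_T)$, where

$$w_T(\gamma)=\mathrm{tr}\left[\Pi_{T\cap\gamma^+}\,\Delta_\gamma(|\psi\rangle\langle\psi|)\right],\qquad|w_T(\gamma)|\le\eta^{|\gamma|}.$$

Put $\zeta=1/(20\kappa\eta)$ and $C_0=e\kappa\,3^{3^d}$. Fix $\tau$ so small that $\zeta\ge2C_0$. By Eq. (2), Lemmas 1 and 2 apply to every $w_T$ with this $\zeta$.

For the noiseless circuit, each $w_B(\gamma)$ is a known quantity on $O(\ell^d|\gamma|)$ qubits. Those with $|\gamma|=O(\ln(m/\varepsilon))$ can be computed to inverse-polynomial precision in polynomial time. Lemma 2 then proves part (b).

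Every $\mathcal M_A$ preserves the trace, so $w_T(\gamma)=0$ unless $\gamma$ meets $T^+$. Thus $Z_{B\setminus T^+}(w_T)=1$, and Lemma 1 gives

$$P_T\ge e^{-|T^+|/\kappa}\ge e^{-|T|}.\tag{5}$$

### 4. Recovering the Global Fidelity

The weights $w_T$ are unknown, but the $P_T$ can be measured. We combine them by inclusion–exclusion, as in cluster variation methods [21].

Let $\mathcal F$ be the family of sets contained in $A^+$ for some polymer $A$ with $|A|\le k$. For a function $h$ on subsets of $B$, define

$$\Phi(h)=\sum_{D\in\mathcal F}\ \sum_{T\subseteq D}(-1)^{|D\setminus T|}h(T).$$

This sum has at most $mC_0^k$ terms, and each has $|T|\le3^dk$.

Suppose $h(T)$ depends only on $T\cap A^+$ for one such polymer $A$. Then the inner sum vanishes unless $D\subseteq A^+$, and Möbius inversion gives $\Phi(h)=h(B)$.

Let $g(T)$ be the order-$k$ approximation to $\ln P_T$ from Lemma 2. It is a sum of functions of this kind, so $\Phi(g)=g(B)$. Also $|\ln P_T-g(T)|\le m\zeta^{-k}$ for every $T$. Therefore

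$$|\Phi(\ln P)-\ln P_B|\le(mC_0^k+1)\,m\zeta^{-k}\le2m^2\,2^{-k}.$$

This is at most $\varepsilon/2$ for $k=\lceil\log_2(4m^2/\varepsilon)\rceil$.

By Eq. (5), it now suffices to estimate each $P_T$ that appears in $\Phi$ to additive error

$$\varepsilon'=\frac{\varepsilon\,e^{-3^dk}}{4mC_0^k}.$$

Both $1/\varepsilon'$ and the number of sets $T$ are polynomial in $m/\varepsilon$, with degree depending only on $d$.

For Method 3, $P_T$ is the probability that all blocks in $T$ pass. Empirical frequencies, Hoeffding's inequality and a union bound prove part (c).

### 5. Measuring without an Inverse Circuit

For Methods 1 and 2,

$$P_T=\mathrm{tr}\left[\rho\ \mathcal V\mathcal W_{\rm tar}(\Pi_T)\right].$$

Expand $\mathcal W_{\rm tar}=\sum_A\Delta^{\rm tar}_A$ as above. Its generators are commutators, so the Dyson bound also holds in operator norm: $\|\Delta_A^{\rm tar}(\Pi_T)\|\le\eta^{|A|}$.

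Each $\Delta_\gamma^{\rm tar}$ annihilates the identity. So $A$ contributes only if each of its components meets $T^+$. For $x=1/(2e\kappa)$, Eq. (2) bounds the sum over such sets:

$$\sum_Ax^{|A|}\le\prod_{v\in T^+}\Big(1+\sum_{\gamma\ni v}x^{|\gamma|}\Big)\le e^{|T^+|}.$$

Since $\eta\le x/2$, the terms with $|A|>k'$ have total norm at most $2^{-k'}e^{|T^+|}$. At most $x^{-k'}e^{|T^+|}$ terms remain. A choice of $k'=O(\ln(m/\varepsilon))$ makes the discarded part at most $\varepsilon'/2$ and leaves polynomially many terms.

After conjugation by $V$, each remaining term has norm at most 1 and acts on $j=O(\ell^d\ln(m/\varepsilon))$ qubits. For fixed $t$, its matrix has polynomial size. It can be computed to inverse-polynomial precision by integrating the known evolutions on those qubits.

Random single-qubit Pauli measurements give an unbiased estimator of any $j$-qubit observable of norm at most 1, with variance at most $4^j$ [22]. Here $4^j$ is polynomial in $m/\varepsilon$. Chebyshev's inequality and a union bound therefore give every required $P_T$ to within $\varepsilon'$ from polynomially many shots. This proves part (a). ∎
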